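\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)},topsep=3pt,itemsep=0pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\D}{\,\mathrm{d}}

\begin{document}

\title{Vertical and lateral extensions of an integral:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Rooij and van Zuijlen introduced two ways of extending an integral with
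values in a partially ordered vector space. We give a short proof of their
theorem on repeated extensions, under weaker assumptions, by observing that
neither extension changes the lower integral of a positive function. We also
prove directly that the real simple functions extend, in either order, to the
Lebesgue integrable functions.

\bigskip\noindent
{\it Key words and phrases.} Partially ordered vector space, lower integral,
vertical extension, lateral extension.
\end{abstract}

\section{Introduction}

Functions with values in an ordered vector space can be integrated in various
ways (see, e.g., \cite{Si81} and \cite{RZb}). The construction of van Rooij and
van Zuijlen in \cite{RZ} asks for neither completeness nor the Archimedean
property. It takes an order preserving linear map $\varphi$ on a space $\Gamma$
of functions and enlarges $\Gamma$ by two operations. The vertical extension
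$\Gamma_V$ arises by enclosing functions between elements of $\Gamma$, the
lateral extension $\Gamma_L$ by cutting the domain into countably many pieces.

Two theorems describe the outcome. The general one, \cite[Theorem 5.8]{RZ}, says
that under stability assumptions repeating the operations yields nothing beyond
$\Gamma_{VL}=(\Gamma_V)_L$. The other, \cite[Theorem 7.1]{RZ}, says that the real
simple functions lead to the Lebesgue integral. We prove both from the
definitions. The only earlier proofs we know of are the original ones.

Our argument runs as follows. To a positive function $f$, integrable or not,
attach the set of integrals of the elements of $\Gamma$ below $f$. Neither
operation changes the upper bounds of this set, even if one keeps track of
countability. We call such extensions \emph{tight}. Because $f$ is arbitrary,
tightness is transitive, so it is checked once for each operation and then holds
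for all iterates. A single formula (Lemma \ref{lem:sum}) now does what takes
separate arguments in \cite{RZ}: it shows that the lateral integral is well
defined, that every stable iterate can be extended laterally, and which
functions belong to $\Gamma_{VL}$.

The estimates we start from occur in \cite{RZ}; the precise debts are listed in
\ref{obs:comparison}. Extensions of positive linear maps that preserve an
approximation property were studied by Metzler \cite{Me75}. The relation
$\preceq$ below is the countable form of the closure by upper and lower bounds
used by MacNeille \cite{Ma37} and Frink \cite{Fr54}. The description of the
Lebesgue integral by upper and lower sums over countable partitions goes back to
Young \cite{Yo05} and Fr\'echet \cite{Fr15}.

In \S\ref{sec:V} and \S\ref{sec:L} we construct the two extensions and show that
they are tight. The general theorem is proved in \S\ref{sec:both}.
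\S\ref{sec:R} treats real valued functions and needs only the definitions.
In \S\ref{sec:discussion} we compare the proofs.

\section{Notation}

\textbf{\emph{Throughout, $E$ and $F$ are partially ordered real vector spaces,
$X$ is a set, and $F^X$ is ordered pointwise.}}

Countable sets are nonempty and may be finite. Inequalities and algebraic
operations involving sets are meant elementwise, and $\Delta^+$ is the set of
positive elements of $\Delta$. For $a_1,a_2,\dots\in E^+$ the symbol
$\sum_n a_n$ stands for the supremum of the partial sums. We freely use the rules
$\sup(M+M')=\sup M+\sup M'$ and $\sum_n(a_n+b_n)=\sum_n a_n+\sum_n b_n$, which
hold whenever the right-hand sides exist.

\begin{observation}\label{obs:prec}
For $a\in E$ and $M\subset E$ write $a\preceq M$ if $M$ has a countable subset
all of whose upper bounds are $\ge a$. Write $M'\preceq M$ if $a\preceq M$ for
every $a\in M'$. In that case every upper bound of $M$ is an upper bound of $M'$.
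\begin{enumerate}
\item The relation $\preceq$ is reflexive and transitive, countable unions of
countable sets being countable.
\item If $a\preceq M$ and $M\le a$, then $a$ is the supremum of $M$ and of a
countable subset of $M$.
\item If $a_N\uparrow a$ and $b_N\uparrow b$, then
$a-b\preceq\{a_N-b_N:N\in\N\}$. Indeed, an upper bound $u$ of this set satisfies
$a_N\le u+b$ for all $N$, whence $a\le u+b$.
\end{enumerate}
\end{observation}

\section{Tightness and the vertical extension}\label{sec:V}

By an \emph{integral} we mean a pair $(\Delta,\omega)$, where $\Delta$ is a linear
subspace of $F^X$ that is directed ($\Delta=\Delta^+-\Delta^+$) and
$\omega:\Delta\to E$ is linear and order preserving. We often name only the
space.

\textbf{\emph{From here on, $(\Gamma,\varphi)$ is an integral.}}

\begin{definition}\label{def:tight}
For an integral $(\Delta,\omega)$ and any $f\in F^X$ put
\[
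\omega[f]=\{\omega(g): g\in\Delta,\ g\le f\}.
\]
$(\Delta,\omega)$ is an \emph{extension} of $(\Gamma,\varphi)$ if
$\Gamma\subset\Delta$ and $\omega=\varphi$ on $\Gamma$. The extension is
\emph{tight} if
\[
\omega[f]\preceq\varphi[f]\qquad\text{for every } f:X\to F^+ .
\]
By \ref{obs:prec}(a), $\Gamma$ is a tight extension of itself, and a tight
extension of a tight extension is tight.
\end{definition}

\begin{definition}
A function $f\in F^X$ belongs to the \emph{vertical extension} $\Gamma_V$ if
$\Lambda\le f\le\Upsilon$ and $\sup\varphi(\Lambda)=\inf\varphi(\Upsilon)$ for
some countable $\Lambda,\Upsilon\subset\Gamma$. As
$\varphi(\Lambda)\subset\varphi[f]\le\varphi(\Upsilon)$, the common value is
$\sup\varphi[f]$. It is denoted by $\varphi_V(f)$.
\end{definition}

The rule for the supremum of a sum shows that $\Gamma_V$ and $\varphi_V$ are
linear, and $\varphi_V$ clearly preserves order. Each element of $\Gamma_V$ has a
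majorant in $\Gamma^+$, so $\Gamma_V$ is directed. Thus $\Gamma_V$ is an extension
of $\Gamma$. If $\Delta$ extends $\Gamma$, then $\Delta_V$ extends $\Gamma_V$.

\begin{lemma}\label{lem:Vtight}
$\Gamma_V$ is a tight extension of $\Gamma$.
\end{lemma}
\begin{proof}
If $g\in\Gamma_V$ and $g\le f$, then $\varphi_V(g)$ is the supremum of a countable
subset of $\varphi[g]\subset\varphi[f]$.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $(\Delta,\omega)$ be a tight extension of $\Gamma$ and let $f\in\Delta^+$.
\begin{enumerate}
\item $\omega(f)=\sup\varphi[f]=\sup\varphi(\Lambda_f)$ for some countable
$\Lambda_f\subset\Gamma$ with $\Lambda_f\le f$.
\item If $f\le\tau$ for some $\tau\in\Gamma$, then $f\in\Gamma_V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\omega(f)\preceq\varphi[f]\le\omega(f)$; apply \ref{obs:prec}(b).

(b) We have $\Lambda_f\le f\le\tau-\Lambda_{\tau-f}$ and
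$\sup\varphi(\Lambda_f)=\omega(f)=\inf\varphi(\tau-\Lambda_{\tau-f})$.
\end{proof}

\section{Tightness and the lateral extension}\label{sec:L}

Let $\cI$ be a family of subsets of $X$ with $A\cap B\in\cI$ for all $A,B\in\cI$.

\begin{definition}
A \emph{partition} is a sequence $(A_n)_{n\in\N}$ of disjoint members of $\cI$ that
covers $X$. Let $(\Delta,\omega)$ be an integral. If $f\in F^X$ and
$f\1_{A_n}\in\Delta$ for all $n$, then $(A_n)_{n\in\N}$ is a
\emph{$\Delta$-partition for $f$}, and $f$ is \emph{partially in} $\Delta$.
The space $\Delta$ is \emph{stable} if $\Delta\1_A\subset\Delta$ for all $A\in\cI$.
In that case $\omega$ is \emph{laterally extendable} if
$\omega(f)=\sum_n\omega(f\1_{A_n})$ for all $f\in\Delta^+$ and all partitions.
\end{definition}

\textbf{\emph{In this section and the next, a partition exists, $\Gamma$ is stable
and $\varphi$ is laterally extendable.}}

By intersecting partitions one sees that two functions that are partially in a
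stable space have a common partition, so such functions form a vector space.
When a partition is given, we write $f^{(N)}=f\1_{A_1\cup\dots\cup A_N}$.

\begin{lemma}\label{lem:sum}
Let $(\Delta,\omega)$ be a tight extension of $\Gamma$. If $(A_n)_{n\in\N}$ is a
$\Delta$-partition for a function $f:X\to F^+$, then
\begin{align}\label{eq:sum}
\sum_n\omega(f\1_{A_n})=\sup\varphi[f],
\end{align}
where each side exists if the other does.
\end{lemma}
\begin{proof}
The partial sums $\omega(f^{(N)})$ lie in $\omega[f]$, so by tightness every upper
bound of $\varphi[f]$ majorizes them. Conversely, let $u$ majorize them, and let
$\sigma\in\Gamma$, $\sigma\le f$. Then
$\varphi(\sigma^{(N)})\le\omega(f^{(N)})\le u$ for all $N$. Write
$\sigma=\sigma_1-\sigma_2$ with $\sigma_i\in\Gamma^+$. Since
$\varphi(\sigma_i^{(N)})\uparrow\varphi(\sigma_i)$, \ref{obs:prec}(c) gives
$\varphi(\sigma)\le u$.
\end{proof}

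\begin{definition}\label{def:L}
Let $C$ be the set of functions $f:X\to F^+$ having a $\Gamma$-partition for which
$\varphi_L(f):=\sum_n\varphi(f\1_{A_n})$ exists. By \eqref{eq:sum} with
$\Delta=\Gamma$, every $\Gamma$-partition for $f$ then gives this same sum, and
$\varphi_L$ is order preserving on $C$. Common partitions show that $C$ is a cone
on which $\varphi_L$ is additive and positively homogeneous. So $\varphi_L$ extends
to an order preserving linear map on $\Gamma_L:=C-C$, the \emph{lateral extension}
of $\Gamma$.
\end{definition}

We have $\Gamma^+\subset C$ and $\varphi_L=\varphi$ on $\Gamma^+$, so $\Gamma_L$ is
an extension of $\Gamma$. Its elements are partially in $\Gamma$.

\begin{lemma}\label{lem:Ltight}
$\Gamma_L$ is a tight extension of $\Gamma$.
\end{lemma}
\begin{proof}
Let $f\ge0$ and $g=g_1-g_2\le f$ with $g_1,g_2\in C$. For a common
$\Gamma$-partition for $g_1$ and $g_2$ we have $g^{(N)}\le f^{(N)}\le f$ and
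$\varphi(g_i^{(N)})\uparrow\varphi_L(g_i)$. By \ref{obs:prec}(c),
$\varphi_L(g)\preceq\{\varphi(g^{(N)}):N\in\N\}\subset\varphi[f]$.
\end{proof}

We end this section with the sufficient conditions for stability from
\cite[Theorem 4.25]{RZ}.

\begin{definition}
A linear subspace $D\subset E$ is \emph{mediated} in $E$ if
$\inf(M-M')=0$, for countable $M,M'\subset D$, implies that $\inf M$ exists.
(Then $\sup M'=\inf M$, since $\inf M-u\le M-M'$ for each upper bound $u$ of $M'$.)
It is \emph{splitting} in $E$ if, for $a_n,b_n\in D$ with $0\le a_n\le b_n$, the
existence of $\sum_n b_n$ implies that of $\sum_n a_n$. All suprema and infima are
taken in $E$, so both properties pass to linear subspaces of $D$.
\end{definition}

\begin{lemma}\label{lem:stable}
If $\varphi(\Gamma)$ is mediated in $E$, then $\Gamma_V$ is stable. If
$\varphi(\Gamma)$ is splitting in $E$, then $\Gamma_L$ is stable.
\end{lemma}
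\begin{proof}
Let $A\in\cI$. If $\Lambda\le f\le\Upsilon$ as in the definition of $\Gamma_V$, then
$\Lambda\1_A\le f\1_A\le\Upsilon\1_A$ and
$0\le\varphi(\tau\1_A-\sigma\1_A)\le\varphi(\tau-\sigma)$ for $\sigma\in\Lambda$,
$\tau\in\Upsilon$. The last terms have infimum $0$, which gives the first claim.
For the second, use $0\le\varphi(f\1_A\1_{A_n})\le\varphi(f\1_{A_n})$ for $f\in C$
and a $\Gamma$-partition for $f$.
\end{proof}

\section{Combining the two extensions}\label{sec:both}

We write $\Gamma_{LV}=(\Gamma_L)_V$ and so on. If $\Gamma_V$ is stable, we put
$\oG=\Gamma_{VL}$ and $\overline\varphi=\varphi_{VL}$.

\begin{observation}\label{obs:iterate}
By Lemma \ref{lem:tight}(a) and \eqref{eq:sum}, every stable tight extension of
$\Gamma$ is laterally extendable. So we may apply $V$ at any stage and $L$ at any
stable stage, and by Lemmas \ref{lem:Vtight} and \ref{lem:Ltight} \emph{all spaces
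obtained are tight extensions of $\Gamma$}. On positive functions their integrals
are all given by $f\mapsto\sup\varphi[f]$. Hence, if one of these (directed)
spaces is contained in another, the two integrals agree on it.
\end{observation}

\begin{lemma}\label{lem:step}
Let $\Gamma_V$ be stable and let $(\Delta,\omega)$ be a tight extension of $\Gamma$
with $\Delta\subset\oG$.
\begin{enumerate}
\item If $\Delta$ is stable, then $\Delta_L\subset\oG$.
\item If $\Delta_V$ is stable, or $\varphi(\Gamma)$ is mediated in $E$, then
$\Delta_V\subset\oG$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to consider a positive element $f$ of $\Delta_L$ or $\Delta_V$,
respectively. By Lemma \ref{lem:tight}(a), $\sup\varphi[f]$ exists. So by
\eqref{eq:sum}, applied to the tight extension $\Gamma_V$, we only have to show
that $f$ is partially in $\Gamma_V$. The elements of $\Delta$ are partially in
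$\Gamma_V$, because $\Delta\subset\Gamma_{VL}$.

(a) Take a $\Delta$-partition $(A_n)_{n\in\N}$ for $f$ and, for each $n$, a
$\Gamma_V$-partition $(B_{nm})_{m\in\N}$ for $f\1_{A_n}$. The sets
$A_n\cap B_{nm}$ form a $\Gamma_V$-partition for $f$.

(b) Take $h\in\Delta$ with $f\le h$, and let $A$ be any member of a
$\Gamma_V$-partition for $h$; we prove $f\1_A\in\Gamma_V$. Choose a countable
$\Upsilon\subset\Gamma$ with $h\1_A\le\Upsilon$ and
$\inf\varphi(\Upsilon)=\varphi_V(h\1_A)$.

If $\Delta_V$ is stable, then $f\1_A\in\Delta_V^+$ and $f\1_A\le\Upsilon$, so
Lemma \ref{lem:tight}(b) applies.

If $\varphi(\Gamma)$ is mediated, apply Lemma \ref{lem:tight}(a) to the elements
$f$ and $h-f$ of $\Delta_V^+$. For $\sigma\in\Lambda_f$,
$\sigma'\in\Lambda_{h-f}$ and $\tau\in\Upsilon$ we have
\[
\sigma\1_A\le f\1_A\le\tau-\sigma'\1_A ,
\]
and, as $h-\sigma-\sigma'\ge0$ and $\Delta_V$ extends $\Gamma_V$,
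\[
0\le\varphi(\tau-\sigma'\1_A)-\varphi(\sigma\1_A)
\le\varphi_V(\tau-h\1_A)+\omega_V(h-\sigma-\sigma').
\]
The infimum of the right-hand side over the countably many triples
$(\sigma,\sigma',\tau)$ is $0$. Since $\varphi(\Gamma)$ is mediated,
$f\1_A\in\Gamma_V$.
\end{proof}

The next theorem contains \cite[Theorem 5.8]{RZ}. Part (d) is not found there,
and (b) and (c) are stated there with the extra assumption that $\Gamma_{LV}$ is
stable.

\begin{theorem}\label{thm:main}
In \textup{(a)}, \textup{(b)} and \textup{(c)} assume that $\Gamma_V$ is stable.
\begin{enumerate}
\item If $\Gamma_{LV}$ is stable, then $\Gamma_{LV}\subset\oG=\Gamma_{LVL}$.
\item If $\oG$ is stable, then $\oG_L=\oG$.
\item If $\oG_V$ is stable, then $\oG_V=\oG$.
\item If $\varphi(\Gamma)$ is mediated in $E$, then $\Gamma_V$ is stable and
$\Gamma_{LV}\subset\oG=\oG_V$.
\item Let $\varphi_L(\Gamma_L)$ be mediated and $\varphi_V(\Gamma_V)$ splitting in
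$E$. Then each of $\Gamma_V$, $\Gamma_{LV}$, $\oG$ is stable, and
$\Gamma_{LV}\subset\oG=\oG_V=\oG_L=\overline{\oG}$.
\end{enumerate}
In each of these inclusions and equalities the corresponding integrals agree.
\end{theorem}
\begin{proof}
The last sentence follows from \ref{obs:iterate}.

(a) Starting from $\Gamma\subset\oG$, Lemma \ref{lem:step} places $\Gamma_L$,
$\Gamma_{LV}$ and $\Gamma_{LVL}$ in $\oG$, one after the other. As $\Gamma_{LV}$
extends $\Gamma_V$, Definition \ref{def:L} gives $\Gamma_{VL}\subset\Gamma_{LVL}$.

(b) and (c) are Lemma \ref{lem:step} with $\Delta=\oG$.

(d) $\Gamma_V$ is stable by Lemma \ref{lem:stable}. Apply Lemma \ref{lem:step}(a)
to $\Gamma$, then Lemma \ref{lem:step}(b) to $\Gamma_L$ and to $\oG$.

(e) The subspace $\varphi(\Gamma)$ is both mediated and splitting. By
Lemma \ref{lem:stable}, $\Gamma_V$ and $\Gamma_L$ are stable. By the same lemma
applied to these two spaces, so are $\Gamma_{VL}$ and $\Gamma_{LV}$. Now use (b)
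and (d); in particular $\overline{\oG}=(\oG_V)_L=\oG_L=\oG$.
\end{proof}

For completeness we deduce Corollary 5.9 and Theorem 5.12 of \cite{RZ}, following
the arguments of \cite[Lemma 4.22 and Theorem 5.10]{RZ}. (On the scope of
condition \eqref{eq:select}, see \ref{obs:R2}.)

\begin{corollary}\label{cor}
Let $E$ be mediated in itself. Then all conclusions of
Theorem \ref{thm:main}\textup{(e)} hold. Moreover, $\Gamma_{LV}=\Gamma_{VL}$ and
$\varphi_{LV}=\varphi_{VL}$ if $E$ has the following property:
\begin{align}\label{eq:select}
\begin{array}{l}
\text{from any countable sets $Y_1,Y_2,\dots\subset E$ with $\inf Y_n=0$}\\
\text{one can select $y_n\in Y_n$ such that $\sum_n y_n$ exists.}
\end{array}
\end{align}
\end{corollary}
\begin{proof}
Let $0\le a_n\le b_n$ and $b=\sum_n b_n$. The sets
$M=\{b-\sum_{n\le N}(b_n-a_n):N\in\N\}$ and $M'=\{\sum_{n\le N}a_n:N\in\N\}$
satisfy $\inf(M-M')=0$, so $\sum_n a_n$ exists. Thus $E$ is splitting, and
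Theorem \ref{thm:main}(e) applies.

Assume \eqref{eq:select}. Let $f\in\oG^+$, with $\Gamma_V$-partition
$(A_n)_{n\in\N}$, and put $c_n=\varphi_V(f\1_{A_n})$. By \eqref{eq:sum},
$\sum_n c_n$ exists. Take countable $\Upsilon_n\subset\Gamma$ with
$f\1_{A_n}\le\Upsilon_n$ and $\inf\varphi(\Upsilon_n)=c_n$. The sets
$\Upsilon_n\1_{A_n}$ have the same properties, so we can select
$\tau_n\in\Upsilon_n\1_{A_n}$ for which $\sum_n(\varphi(\tau_n)-c_n)$, and hence
$\sum_n\varphi(\tau_n)$, exists. The function $\rho$ that equals $\tau_n$ on $A_n$
lies in $\Gamma_L\subset\oG$ and majorizes $f$. As in Lemma \ref{lem:tight}(b),
$\Lambda_f\le f\le\rho-\Lambda_{\rho-f}$ shows that $f\in\Gamma_{LV}$.
\end{proof}

\section{Integration of real valued functions}\label{sec:R}

\textbf{\emph{Here $E=F=\R$, the measure space $(X,\cA,\mu)$ is complete and
$\sigma$-finite, $\cI$ consists of the sets of finite measure, $S$ is the linear
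span of their indicators, and $\varphi(f)=\int f\D\mu$ on $S$.}}

Let $\cL^1(\mu)$ be the space of integrable functions $X\to\R$. The following is
\cite[Theorem 7.1]{RZ}, together with the facts needed for its formulation.

\begin{theorem}\label{thm:R}
$S_V$ is stable, $S_{LV}=S_{VL}=\cL^1(\mu)$, and
$\varphi_{LV}(f)=\varphi_{VL}(f)=\int f\D\mu$ for all $f\in\cL^1(\mu)$.
\end{theorem}
\begin{proof}
For a real valued integral $(\Delta,\omega)$, a function $f$ lies in $\Delta_V$
precisely when there are $g\le f\le h$ with $g,h\in\Delta$ and $\omega(h-g)$
arbitrarily small. Multiplying such inequalities by $\1_A$ shows that $S_V$ is
stable.

(I) Suppose $\Delta\subset\cL^1(\mu)$ and $\omega$ is the Lebesgue integral. If
$\Delta$ is stable, then by monotone convergence $\omega$ is laterally extendable,
$\Delta_L\subset\cL^1(\mu)$, and $\omega_L$ is the Lebesgue integral. Next let
$f\in\Delta_V$, enclosed by countable sets $\Lambda$ and $\Upsilon$ as in the
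definition. The pointwise bounds $g=\sup\Lambda$ and $h=\inf\Upsilon$ are
integrable, $g\le f\le h$, and $\int g\D\mu=\omega_V(f)=\int h\D\mu$. So $f=g$
a.e., and by completeness $f$ is integrable with integral $\omega_V(f)$. It follows
that $\varphi_{LV}$ and $\varphi_{VL}$ are restrictions of the Lebesgue integral.

(II) Let $f\in\cL^1(\mu)^+$. Intersecting any partition with the sets
$\{m-1\le f<m\}$, $m\in\N$, we get a partition $(A_n)_{n\in\N}$ with $f$ bounded on
each $A_n$. Let $w$ equal $2^{-n}(1+\mu(A_n))^{-1}$ on $A_n$. For $\varepsilon>0$
put
\[
g=\varepsilon w\Big\lfloor\frac{f}{\varepsilon w}\Big\rfloor,
\qquad h=g+\varepsilon w .
\]
Then $0\le g\le f\le h$ and $\int(h-g)\D\mu\le\varepsilon$. The functions $g$ and
$h$ are integrable and take finitely many values on each $A_n$. Hence
$g,h\in S_L$, and so $f\in S_{LV}$. The same inequalities, multiplied by
$\1_{A_n}$, give $f\1_{A_n}\in S_V$. As
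$\sum_n\varphi_V(f\1_{A_n})=\int f\D\mu<\infty$, also $f\in S_{VL}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\begin{observation}\label{obs:comparison}
The computation in \ref{obs:prec}(c) is that of \cite[Lemma 4.17]{RZ}, and the
truncation in Lemma \ref{lem:Ltight} occurs in \cite[Lemma 5.4]{RZ}, which is our
Lemma \ref{lem:tight}(a) for $\Gamma_{LV}$ and $\Gamma_{VL}$. The enclosure in
Lemma \ref{lem:tight}(b) and its use for a stable $\Delta_V$ come from
\cite[Theorem 5.5 and Lemma 5.7]{RZ}.

What we add is the notion of tightness, which concerns all positive functions, and
formula \eqref{eq:sum}. In \cite{RZ} the sum over one partition is compared with
the sums over other partitions and their refinements, for one extension at a time.
Here it is compared once with a quantity that depends on neither the partition nor
the extension. Thus \eqref{eq:sum} replaces Lemma 4.8(b), both parts of
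Theorem 4.18 and the forward implication of Theorem 5.5(c) of \cite{RZ}, and the
agreement of the various integrals needs no separate verification. In the real
case \cite{RZ} obtains $S_{LV}=S_{VL}$ from the general theory, whereas above one
pair $g,h$ serves for both orders.
\end{observation}

\begin{observation}
The mediated case of Lemma \ref{lem:step}(b) also supplies a step of the original
proof. In \cite[Theorem 5.8]{RZ} the equality $\oG_V=\oG$ is derived from the
stability of $\oG_V$. Under the hypotheses of our part (e), stability is verified
there for $\Gamma_L$, $\Gamma_V$, $\Gamma_{LV}$ and $\Gamma_{VL}$, but not for
$\oG_V$. Part (d) gives the equality without it.
\end{observation}

\begin{observation}\label{obs:R2}
Condition \eqref{eq:select} holds in $\R$. In \cite[5.11 and Theorem 5.12]{RZ},
Banach lattices with $\sigma$-order continuous norm and spaces of measurable
functions are offered as further examples. We have left these out, because
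$E=\R^2$ with the coordinatewise order belongs to both classes and violates
\eqref{eq:select}: take $Y_n=\{(1,0),(0,1)\}$.

The conclusion $\Gamma_{LV}=\Gamma_{VL}$ can fail for this $E$ too. Let $X=\N$,
let $\cI$ contain all subsets, and let $F=\R^3$. Let $\Gamma$ consist of the
finitely supported functions $n\mapsto(a_n,b_n,a_n+b_n)$, with integral
$(a_1+a_2+\cdots,\,b_1+b_2+\cdots)$. By Lemma \ref{lem:stable}, $\Gamma_V$ is
stable. The vector $e=(0,0,1)$ is positive and lies below both $(1,0,1)$ and
$(0,1,1)$, so $e\1_{\{n\}}\in\Gamma_V$ with integral $0$. Hence the constant
function $e$ is in $\Gamma_{VL}$. A majorant in the cone $C$ of
Definition \ref{def:L} would have $a_n+b_n\ge1$ for all $n$ with $\sum_n a_n$ and
$\sum_n b_n$ finite, which is impossible. So this function has no majorant in
$\Gamma_L$ and is not in $\Gamma_{LV}$.
\end{observation}

\end{document}
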